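\documentclass[12pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hs}{\hat{s}}
\DeclareMathOperator{\sinc}{sinc}
\begin{document}
\begin{center}
\textbf{Gauge-invariant electrodynamics in a space with spin noncommutativity of coordinates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We construct an exactly gauge-invariant electrodynamics in the Lorentz-invariant space with coordinates $X^\mu=x^\mu+i\theta\gamma^\mu$. The action proposed earlier for this space is shown to have no gauge symmetry, ordinary or deformed. A Seiberg-Witten map is found in closed form, to all orders in $\theta$ and in the charge, and the resulting action is quartic in the field tensor. All local maps of this kind are classified, for every Lorentz-covariant shift of the coordinates by constant matrices. Below the order $\theta^6$ the theory does not depend on the choice of the map. It is birefringent, and one polarization is superluminal. For the untruncated field equations we prove the existence of the field of point charges in constant external fields, of two interacting plane waves, and of plane waves of both polarizations in any weak constant field.
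\end{quote}

\section{Introduction}
String theory \cite{CDS,SW} and quantum gravity \cite{DFR} both suggest that coordinates cease to commute at short distances. The simplest model is canonical noncommutativity,
\begin{equation}\label{can}
[X^\mu,X^\nu]=i\theta^{\mu\nu},
\end{equation}
in which the constant tensor $\theta^{\mu\nu}$ breaks Lorentz symmetry. The symmetry is kept if this tensor is replaced by an operator, as in the algebras of Snyder \cite{Sn} and of Doplicher, Fredenhagen and Roberts \cite{DFR}.

In spin noncommutativity this operator is built from spin matrices. A rotationally invariant algebra with $X_i=x_i+\theta s_i$ was proposed in \cite{fg}. A relativistic algebra, with coordinates shifted by the Pauli-Lubanski vector, was introduced in \cite{GKdS}, and its Dirac equation was studied in \cite{FGK}.

In \cite{VT} Vasyuta and Tkachuk introduced the Lorentz-invariant algebra
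\begin{equation}\label{alg}
X^\mu=x^\mu+i\theta\gamma^\mu,\qquad [X^\mu,X^\nu]=2i\theta^2\sigma^{\mu\nu},\qquad \sigma^{\mu\nu}=\tfrac i2[\gamma^\mu,\gamma^\nu],
\end{equation}
and proposed an electrodynamics for it. They inserted the Weyl-ordered potential $A_\mu(X)$ into the Yang-Mills action and derived nonlinear field equations. A charge in a magnetic field and two plane waves were treated in the first order in $\theta^4$, and an exact plane wave was found for a special family of external potentials. To our knowledge this is still the only action proposed for the electromagnetic field in this space. It has a serious defect. As was noticed in \cite{VT}, different potentials of one magnetic field lead to different physics. We shall see that no deformed gauge symmetry replaces the lost one.

For (\ref{can}) gauge theories can be built by means of the Seiberg-Witten map \cite{SW,MSSW}, which expresses the noncommutative potential nonlinearly through an ordinary one. In \cite{CCZ} one such map was expanded to the second order in $\theta^{\mu\nu}$ and the action was averaged over $\theta^{\mu\nu}$. This gave a Lorentz-invariant four-photon interaction. Constructions for a commutator that depends on the coordinates are given in \cite{BBKL,Kup}. They do not treat the matrix commutator (\ref{alg}).

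In the present paper we build a Seiberg-Witten map and a gauge-invariant action for (\ref{alg}), both exact in $\theta$. We then classify all local maps for an arbitrary covariant matrix shift of the coordinates, and prove that the leading correction to the Maxwell theory does not depend on the map. Finally, we return to the three systems of \cite{VT} and solve the new equations without truncation. Two physical conclusions of \cite{VT} are reversed: the field of an isolated charge is modified, and the vacuum is birefringent.

\section{Functions in a space with relativistic spin noncommutativity}
Let us consider the position operators
\begin{equation}\label{X}
X^\mu=x^\mu+\theta\Gamma^\mu,\qquad\theta>0,
\end{equation}
where the constant $N\times N$ matrices $\Gamma^\mu$ form a vector under a representation of the (covering of the) proper orthochronous Lorentz group. The choice $\Gamma^\mu=i\gamma^\mu$ gives (\ref{alg}) and will be called the Dirac case. The metric is $\eta={\rm diag}(1,-1,-1,-1)$, and we write $(AB)=A_\mu B^\mu$ and $\langle M\rangle={\rm Sp}\,M/N$.

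The Weyl ordering replaces $e^{i(kx)}$ with $e^{i(kX)}=e^{i(kx)}e^{i\theta(k\Gamma)}$. Therefore, as in \cite{VT}, the counterpart of a function $f$ is
\begin{equation}
\tilde f=\widehat Tf,\qquad \widehat T=e^{\theta(\Gamma\partial)}.
\end{equation}
From $e^{i\theta(k\Gamma)}e^{-i\theta(k\Gamma)}=1$ it follows that
\begin{equation}\label{pars}
\int d^4x\,\langle\tilde f\tilde h\rangle=\int d^4x\,fh .
\end{equation}
The identities below hold for formal series in $\theta$. They also hold at finite $\theta$ for functions whose Fourier transform has compact support.

We shall need to divide $\widehat T-1$ by a derivative. This is done by the operator
\begin{equation}\label{K}
\widehat K^\nu=\frac\theta2\int_0^1d\tau\,\bigl\{\Gamma^\nu,e^{\tau\theta(\Gamma\partial)}\bigr\},\qquad
\widehat K^\nu\partial_\nu=\int_0^1d\tau\,\frac{d}{d\tau}e^{\tau\theta(\Gamma\partial)}=\widehat T-1 .
\end{equation}
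In the Dirac case $(\gamma\partial)^2=\partial^2$, so that
\begin{equation}\label{TK}
\widehat T=\widehat C+i\theta\hs\,(\gamma\partial),\qquad
\widehat K^\nu=\frac{\widehat C-1}{\partial^2}\,\partial^\nu+i\theta\hs\,\gamma^\nu,
\end{equation}
where $\widehat C=\cos(\theta\sqrt{\partial^2})$, $\hs=\sinc(\theta\sqrt{\partial^2})$ and $\sinc z=\sin z/z$. The operator $\hs$ multiplies $e^{i(kx)}$ by
\begin{equation}\label{s}
s(k)=\sinc\bigl(\theta\sqrt{-k^2}\bigr).
\end{equation}
This factor equals one on the light cone. For a static function it equals $\sinc(\theta|\bm k|)$, and then $\hs$ is the average over a sphere of radius $\theta$.

The functions $\tilde f$ do not form an algebra. By (\ref{TK}) they contain only the matrices $1$ and $\gamma^\mu$, whereas
\begin{equation}\label{comm}
[\tilde f,\tilde h]=2i\theta^2\sigma^{\alpha\beta}(\hs\partial_\alpha f)(\hs\partial_\beta h).
\end{equation}
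The commutators $[X^\mu,\sigma^{\alpha\beta}]$ give the $\gamma^\mu$ themselves. Hence the operators (\ref{alg}) generate all $4\times4$ matrices with entries polynomial in $x$, and a field in this space need not have the form $\tilde f$.

\section{Gauge field in a space with spin noncommutativity}
\subsection{Weyl-ordered potential}
For a matrix potential $\cA_\mu$ we take the field tensor, the action and the gauge transformations from \cite{VT}:
\begin{gather}
\cF_{\mu\nu}=\partial_\mu\cA_\nu-\partial_\nu\cA_\mu-ie[\cA_\mu,\cA_\nu],\qquad
S=-\frac14\int d^4x\,\langle\cF_{\mu\nu}\cF^{\mu\nu}\rangle,\label{YM}\\
\cA^U_\mu=U\cA_\mu U^{-1}+\frac ie\,U\partial_\mu U^{-1}.\label{gt}
\end{gather}
Under (\ref{gt}) the tensor goes into $U\cF_{\mu\nu}U^{-1}$, and $(\cA^{U})^{V}=\cA^{VU}$. To describe a single photon, $\cA_\mu$ must be expressed through one ordinary potential $A_\mu$. We denote $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$.

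The choice made in \cite{VT} is $\cA_\mu=\tilde A_\mu$. Because of (\ref{comm}), a transformation with $U=e^{ie\tilde\alpha}$ takes the potential out of this family. Let us show that no other transformation law can help. The action is
\begin{equation}\label{old}
S=S_0+\theta^4S_4+\cO(\theta^6),\qquad S_4=-\frac{e^2}2\int d^4x\,M_{\alpha\beta\mu\nu}M^{\alpha\beta\mu\nu},
\end{equation}
where $S_0$ is the Maxwell action and $M_{\alpha\beta\mu\nu}=\partial_\alpha A_\mu\partial_\beta A_\nu-\partial_\beta A_\mu\partial_\alpha A_\nu$.\footnote{We use $\langle\sigma^{\alpha\beta}\sigma^{\gamma\delta}\rangle=\eta^{\alpha\gamma}\eta^{\beta\delta}-\eta^{\alpha\delta}\eta^{\beta\gamma}$. In the arXiv version of \cite{VT} the quartic term is four times smaller, and $\partial^2$ has the opposite sign in $\widehat C$ and $\hs$. Neither difference affects the argument.}

Suppose that (\ref{old}) is invariant under $\delta A_\mu=\partial_\mu\alpha+\sum_{n\ge1}\theta^n\delta_nA_\mu$, where each $\delta_nA_\mu$ is local and linear in $\alpha$. The order $\theta^4$ gives $\delta_4S_0+\delta_0S_4=0$. For $\alpha$ of compact support the first term vanishes on every solution of the Maxwell equations, so the second must vanish too. Take the solution $A_\mu=\partial_\mu(x^4+y^2)$, where $x,y$ are two Cartesian coordinates. Up to permutations, the only non-zero component of $M$ is $M_{1212}=24x^2$, and
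\begin{equation}
\delta_0S_4=-4e^2\int d^4x\;24x^2\,\bigl(2\partial_x^2\alpha+12x^2\partial_y^2\alpha\bigr)=-384e^2\int d^4x\;\alpha .
\end{equation}
This is not zero in general. Thus \emph{the action of \cite{VT} is not invariant under any local deformation of the gauge transformations of electrodynamics.}

\subsection{Field tensor. Action}
Following the idea of Seiberg and Witten \cite{SW}, we keep $\tilde A_\mu$ as the linear part of $\cA_\mu$ and add nonlinear terms. From (\ref{K}) we have
\begin{equation}\label{split}
\tilde A_\mu=A_\mu+W_\mu+\partial_\mu\Phi,\qquad W_\mu=\widehat K^\nu F_{\nu\mu},\qquad\Phi=\widehat K^\nu A_\nu .
\end{equation}
Here $\Phi$ is the symmetrically ordered integral of $A$ along the segment from $x$ to $X$. So (\ref{split}) is a matrix version of the passage to the Fock-Schwinger gauge \cite{FS}. Let us regard $\partial_\mu\Phi$ as the first term of a finite gauge transformation, and define
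\begin{equation}\label{map}
\cA_\mu[A]=(A+W)_\mu^{\,g}=g\,(A_\mu+W_\mu)\,g^{-1}+\frac ie\,g\,\partial_\mu g^{-1},\qquad g=e^{ie\Phi}.
\end{equation}
By (\ref{split}), $\cA_\mu=\tilde A_\mu+\cO(A^2)$. The curl of $A+W$ is $\widehat TF$, and therefore
\begin{equation}\label{tens}
g^{-1}\cF_{\mu\nu}\,g=\widehat TF_{\mu\nu}-ie[W_\mu,W_\nu].
\end{equation}

In the Dirac case put $G_{\mu\nu}=\hs F_{\mu\nu}$. According to (\ref{TK}), $W_\mu$ equals $i\theta\gamma^\alpha G_{\alpha\mu}$ plus a multiple of the unit matrix. Hence
\begin{equation}
g^{-1}\cF_{\mu\nu}\,g=\widehat TF_{\mu\nu}+2e\theta^2\sigma^{\alpha\beta}G_{\alpha\mu}G_{\beta\nu}.
\end{equation}
The product of the two terms is traceless. Using (\ref{pars}), we obtain the exact action
\begin{equation}\label{act}
S=\int d^4x\left\{-\frac14F_{\mu\nu}F^{\mu\nu}-e^2\theta^4\Bigl[(G_{\mu\nu}G^{\mu\nu})^2-G_{\mu\nu}G^{\nu\rho}G_{\rho\lambda}G^{\lambda\mu}\Bigr]\right\}.
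\end{equation}
It is invariant under the Poincar\'e group and under $\mathcal C$, $\mathcal P$ and $\mathcal T$.

\subsection{Gauge transformations}
Let $A_\mu\to A_\mu+\partial_\mu\alpha$. Then $W_\mu$ does not change, so $A+W$ undergoes the transformation (\ref{gt}) with the scalar factor $e^{ie\alpha}$. By (\ref{K}), $\Phi\to\Phi+\tilde\alpha-\alpha$. Consequently $\cA$ is transformed by $g[A+\partial\alpha]\,e^{ie\alpha}g[A]^{-1}$, that is,
\begin{equation}\label{U}
\cA[A+\partial\alpha]=\cA[A]^{\,U},\qquad U=e^{ie(\Phi+\tilde\alpha)}\,e^{-ie\Phi}.
\end{equation}
Thus \emph{for arbitrary matrices $\Gamma^\mu$ the map (\ref{map}) turns every finite $U(1)$ gauge transformation into a noncommutative one, and the action (\ref{YM}) is exactly gauge-invariant.} At $A=0$ we recover the transformation $U=e^{ie\tilde\alpha}$ of \cite{VT}. For small $\alpha$ we have $U=1+ie\Lambda$, where
\begin{equation}
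\Lambda=\int_0^1d\tau\,e^{ie\tau\Phi}\,\tilde\alpha\,e^{-ie\tau\Phi}.
\end{equation}

In the Dirac case the operators $X^\mu$ are self-adjoint with respect to the indefinite Hermitian form $i\gamma^0\gamma^5$. For real $A_\mu$ and $\alpha$ so are $\tilde\alpha$, $\Phi$ and $W_\mu$. Therefore $g$ and $U$ are pseudo-unitary and $\cA_\mu$ is self-adjoint.

\subsection{Uniqueness of the leading interaction}
Seiberg-Witten maps are not unique, so we must find which predictions depend on the choice (\ref{map}). In this subsection $\Gamma^\mu$ are arbitrary matrices as in (\ref{X}).

By a local series we mean a Lorentz-covariant formal power series in $\theta$ whose terms are polynomials in $A_\mu$ and its derivatives, with constant matrix coefficients. The only dimensional constant is $\theta$. The quantities $A_\mu$, $\partial_\mu$, $\theta^{-1}$ have dimension one, and $e$, $\alpha$ are dimensionless. We call a local series $\cA_\mu=\tilde A_\mu+\cO(A^2)$ of dimension one \emph{admissible} if some variation of $A_\mu$ produces the gauge transformation
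\begin{equation}\label{adm}
\delta\cA_\mu=\partial_\mu\Lambda-ie[\cA_\mu,\Lambda].
\end{equation}
Here $\Lambda=\tilde\alpha+\cO(A)$ is a dimensionless local series, linear in an arbitrary function $\alpha$ and its derivatives. The form of $\delta A_\mu$ is not prescribed.

Let us first simplify $\delta A_\mu$. The scalar operator $\langle\widehat T\rangle=1+\cO(\theta)$ is invertible. Put $A'_\mu=\langle\widehat T\rangle^{-1}\langle\cA_\mu\rangle$ and $\alpha'=\langle\widehat T\rangle^{-1}\langle\Lambda\rangle$. Then $A'=A+\cO(A^2)$ and $\alpha'=\alpha+\cO(A)$. By dimension the corrections contain positive powers of $\theta$, so this change of variables is invertible. The trace of (\ref{adm}) reads $\delta A'_\mu=\partial_\mu\alpha'$. Dropping the primes, we may assume that the variation is $\delta_\alpha A_\mu=\partial_\mu\alpha$.

Next we reduce $\Lambda$ to $\alpha$ by the homotopy argument of local BRST cohomology \cite{BBH}. Equation (\ref{adm}) says that $\delta_\alpha-ie\Lambda$ commutes with $\partial_\mu-ie\cA_\mu$. It is therefore preserved by
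\begin{equation}\label{h}
\cA\to\cA^h,\qquad\Lambda\to h\Lambda h^{-1}+\frac ie\,h\,\delta_\alpha h^{-1}
\end{equation}
for any dimensionless local series $h=1+\cO(\theta)$. Suppose that $\Lambda=\alpha+\theta^n\lambda_\alpha+\cO(\theta^{n+1})$ with $n\geq1$. Both $\alpha$ and the zeroth-order term $A_\mu$ of $\cA_\mu$ are multiples of the unit matrix. So the order $\theta^n$ of (\ref{adm}) is
\begin{equation}\label{ordn}
\delta_\alpha\cA^{(n)}_\mu=\partial_\mu\lambda_\alpha .
\end{equation}
A polynomial in the fields and their derivatives whose gradient vanishes identically is a constant. For $\alpha=1$ we thus find from (\ref{ordn}) that $\lambda_1$ is a constant, and it is zero because its dimension is $n>0$. Since $\delta_\alpha$ and $\delta_\beta$ commute, the expression $\delta_\beta\lambda_\alpha-\delta_\alpha\lambda_\beta$ is also a constant, and it is zero because it is bilinear in $\alpha,\beta$.

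As independent variables we take the symmetrized derivatives $y_J=\partial_{(\mu_1}\cdots\partial_{\mu_{r-1}}A_{\mu_r)}$, where $J=(\mu_1\ldots\mu_r)$, and the independent components $z$ of $F$ and its derivatives. Then $\delta_\alpha y_J=\partial_J\alpha$ and $\delta_\alpha z=0$. The two facts just obtained mean that $\lambda_\alpha=\sum_J\lambda^J(y,z)\,\partial_J\alpha$ and that the form $\sum_J\lambda^Jdy_J$ is closed at fixed $z$. By the Poincar\'e lemma,
\begin{equation}
\lambda_\alpha=\delta_\alpha\varphi,\qquad\varphi=\int_0^1d\tau\sum_Jy_J\lambda^J(\tau y,z),
\end{equation}
and $\varphi$ is a covariant polynomial of dimension $n$. The transformation (\ref{h}) with $h=e^{-ie\theta^n\varphi}$ removes $\lambda_\alpha$. Doing this for $n=1,2,\ldots$ we arrive at $\Lambda=\alpha$, and then (\ref{adm}) says that $\cA_\mu-A_\mu$ does not depend on $y$. So \emph{every admissible potential has the form}
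\begin{equation}\label{all}
\cA=(A+W)^g,
\end{equation}
\emph{where $g=1+\cO(A)$ is a local series and $W_\mu$ is a local series in $F$ and its derivatives.} Conversely, every potential (\ref{all}) with linear part $\tilde A_\mu$ is admissible, by the argument that led to (\ref{U}).

The first term of $W_\mu$ is fixed. By dimension, $g=1+ie\theta m^\nu A_\nu+\cO(\theta^2)$ with constant matrices $m^\nu$, and $W^{(1)}_\mu$ is linear in $F$. The linear part of (\ref{all}) gives $\Gamma^\nu\partial_\nu A_\mu=W^{(1)}_\mu+m^\nu\partial_\mu A_\nu$. Substituting $A_\mu=\partial_\mu\alpha$ we find $m^\nu=\Gamma^\nu$, whence
\begin{equation}\label{W1}
W_\mu=\theta\,\Gamma^\nu F_{\nu\mu}+\cO(\theta^2).
\end{equation}

Let us now calculate the action, from which $g$ drops out. Its quadratic part is the Maxwell action, by (\ref{pars}). A term with $n\ge3$ factors $F$ and $m$ derivatives carries $\theta^{2n+m-4}$, and $m$ is even by Lorentz invariance. Below the order $\theta^6$ there are only terms without derivatives and cubic terms with two derivatives.

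The terms without derivatives come from the square of $F_{\mu\nu}-ie[W_\mu,W_\nu]$. The mixed product vanishes, since a commutator is traceless. By (\ref{W1}) the remaining term is
\begin{equation}\label{quart}
\frac{e^2\theta^4}4\bigl\langle[\Gamma^\alpha,\Gamma^\beta][\Gamma^\gamma,\Gamma^\delta]\bigr\rangle F_{\alpha\mu}F_{\beta\nu}F_\gamma{}^\mu F_\delta{}^\nu .
\end{equation}
The trace is an invariant tensor, antisymmetric in each pair of indices. It therefore equals $-4c\,(\eta^{\alpha\gamma}\eta^{\beta\delta}-\eta^{\alpha\delta}\eta^{\beta\gamma})+c'\varepsilon^{\alpha\beta\gamma\delta}$, where
\begin{equation}
c=-\frac1{48}\bigl\langle[\Gamma^\alpha,\Gamma^\beta][\Gamma_\alpha,\Gamma_\beta]\bigr\rangle .
\end{equation}
The constant $c'$ does not enter (\ref{quart}), because $F_{\alpha\mu}F_\gamma{}^\mu$ is symmetric.

The cubic terms with two derivatives can be removed. Split $F$ into its self-dual and anti-self-dual parts $\phi$ and $\bar\phi$. Modulo $\partial_\nu F^{\nu\mu}$ and its derivatives, $\phi$, $\partial\phi$ and $\partial\partial\phi$ span the representations $(1,0)$, $(\frac32,\frac12)$ and $(2,1)$ \cite{PR}. Integration by parts brings any cubic term to a sum of the types
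\[
\phi\,\phi\,\partial\partial\phi,\qquad\bar\phi\,\phi\,\partial\partial\phi,\qquad\phi\,\partial\phi\,\partial\phi,\qquad\bar\phi\,\partial\phi\,\partial\phi
\]
and their conjugates. The products $(1,0)\otimes(1,0)$ and $(0,1)\otimes(1,0)$ do not contain $(2,1)$, so the first two types contain no scalar. The symmetric square of $(\frac32,\frac12)$ is $(3,1)\oplus(1,1)\oplus(2,0)\oplus(0,0)$. It contains neither $(1,0)$ nor $(0,1)$, so the last two types contain no scalar either. Hence the cubic terms equal $\theta^4\int d^4x\,R_\mu\partial_\nu F^{\nu\mu}$, with $R_\mu$ quadratic in $F$ and its derivatives. The substitution $A_\mu\to A_\mu-\theta^4R_\mu$ cancels them and changes nothing else below the order $\theta^6$.

We have proved that \emph{for every admissible potential the action takes, after a local change of the variable $A_\mu$, the form}
\begin{equation}\label{univ}
S=\int d^4x\left\{-\frac14F_{\mu\nu}F^{\mu\nu}-c\,e^2\theta^4\Bigl[(F_{\mu\nu}F^{\mu\nu})^2-F_{\mu\nu}F^{\nu\rho}F_{\rho\lambda}F^{\lambda\mu}\Bigr]\right\}+\cO(\theta^6).
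\end{equation}
The matrices enter only through the number $c$, which equals one in the Dirac case. The same quartic invariant was obtained in \cite{CCZ}, for a different algebra and from one particular map.

The order of the remainder cannot be improved. In the Dirac case let us add $ibe\theta^3\gamma_\mu f$ to $W_\mu$ in (\ref{map}), where $f=F_{\alpha\beta}F^{\alpha\beta}$ and $b$ is a number. The potential stays admissible. The new cubic term of the Lagrange function is proportional to $\partial_\nu G^{\mu\nu}\partial_\mu f$, which is a total derivative. The new quartic term is $\frac32b^2e^2\theta^6\partial_\mu f\partial^\mu f$, and it contributes to the scattering of photons.

\subsection{Field equations}
From now on we work with the exact action (\ref{act}). Put $\kappa=e^2\theta^4$, $\bm u=\hs\bm E$, $\bm v=\hs\bm B$ and
\begin{equation}
I=-\tfrac14G_{\mu\nu}G^{\mu\nu}=\tfrac12(\bm u^2-\bm v^2),\qquad P=-\tfrac14G_{\mu\nu}{}^*G^{\mu\nu}=\bm u\cdot\bm v,
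\end{equation}
where ${}^*G$ is the dual tensor. Since $G_{\mu\nu}G^{\nu\rho}G_{\rho\lambda}G^{\lambda\mu}=8I^2+4P^2$, the quartic part of the Lagrange function is
\begin{equation}\label{L4}
\mathcal L_4=-8\kappa I^2+4\kappa P^2 .
\end{equation}
A conserved current is included through the gauge-invariant term $-\int d^4x\,(jA)$. We have $\delta I=-G^{\mu\nu}\partial_\mu\hs\,\delta A_\nu$ and $\delta P=-{}^*G^{\mu\nu}\partial_\mu\hs\,\delta A_\nu$, and the operator $\hs$ is symmetric. So the field equations read
\begin{equation}\label{eq}
\partial_\mu F^{\mu\nu}-8\kappa\,\hs\,\partial_\mu\bigl(2I\,G^{\mu\nu}-P\,{}^*G^{\mu\nu}\bigr)=j^\nu .
\end{equation}
They contain only the field tensor, and the divergence of the left-hand side vanishes identically.

\section{Fields of several systems}
\subsection{Point charges in constant electric and magnetic fields}
A charge in a constant magnetic field was considered in the lowest order in \cite{AGSV} for canonical noncommutativity and in \cite{VT} for spin noncommutativity. The correction found in \cite{VT} is more singular at the charge than the Coulomb potential. We shall show that, when $\hs$ is not expanded, successive approximations converge.

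Let finitely many point charges $q_a$ be held at rest in constant fields $\bm E_0,\bm B_0$. We denote their Coulomb field by $\bm E_C$ and put $Q=\sum_a|q_a|$. Let $w=(\bm u,\bm v)\in\mathbb R^6$, $w_0=(\bm E_0,\bm B_0)$ and $N(w)=(\bm N_u,\bm N_v)=\partial\mathcal L_4/\partial w$. For static fields (\ref{eq}) becomes
\begin{equation}\label{stat}
\nabla\cdot(\bm E+\hs\bm N_u)=j^0,\qquad\nabla\times(\bm B-\hs\bm N_v)=0,
\end{equation}
together with $\nabla\times\bm E=0$ and $\nabla\cdot\bm B=0$. We look for square-integrable corrections to the Maxwell solution. Let $\Pi={\rm diag}(-\Pi_L,\Pi_T)$, where $\Pi_L$ and $\Pi_T$ project onto longitudinal and transverse fields. Then the equations are equivalent to
\begin{equation}\label{EB}
(\bm E,\bm B)=w_0+(\bm E_C,0)+\Pi\hs\,[N(w)-N(w_0)].
\end{equation}
Acting with $\hs$, we obtain a closed equation for $\xi=w-w_0$,
\begin{equation}\label{fix}
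\xi=(\hs\bm E_C,0)+\Pi\hs^2[N(w_0+\xi)-N(w_0)],
\end{equation}
each solution of which gives the fields through (\ref{EB}). Let us estimate its terms in the norm
\[
\|\xi\|=\max\bigl\{\|\xi\|_{L^\infty},\,(4\pi\theta^3)^{-1/2}\|\xi\|_{L^2}\bigr\}.
\]

For one charge $q$ the field $\hs\bm E_C$ is that of a uniformly charged sphere of radius $\theta$, and both entries of the norm equal $|q|/4\pi\theta^2$. Hence $\|\hs\bm E_C\|\le Q/4\pi\theta^2$.

The operator $\Pi\hs^2$ does not increase the $L^2$ norm. Since $\int d^3k\,\sinc^4(\theta|\bm k|)=\pi^2/\theta^3$, the Cauchy-Schwarz inequality gives $\|\Pi\hs^2f\|_{L^\infty}\le(8\pi\theta^3)^{-1/2}\|f\|_{L^2}$. Hence $\|\Pi\hs^2f\|\le\|f\|$.

Finally, $I=\frac12w^TJ_1w$ and $P=\frac12w^TJ_2w$, where $J_1,J_2$ are anticommuting symmetric matrices with $J_1^2=J_2^2=1$. From (\ref{L4}),
\[
N'(w)=\kappa\bigl[-16\,(J_1w)(J_1w)^T+8\,(J_2w)(J_2w)^T\bigr]+\kappa\bigl[-16IJ_1+8PJ_2\bigr].
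\]
The vectors $J_1w$ and $J_2w$ are orthogonal and have length $|w|$, so the first bracket has norm $16|w|^2$. The second has norm at most $16\sqrt{I^2+P^2}\le8|w|^2$. Hence $|N'(w)|\le24\kappa|w|^2$.

Put $\rho=\frac32(|w_0|+Q/4\pi\theta^2)$ and assume that $24\kappa\rho^2<1$, that is,
\begin{equation}\label{cond}
|e|\theta^2\sqrt{\bm E_0^2+\bm B_0^2}+\frac{|e|Q}{4\pi}<\frac1{\sqrt{54}} .
\end{equation}
On the ball $\|\xi\|\le\rho-|w_0|$ the right-hand side of (\ref{fix}) has the Lipschitz constant $24\kappa\rho^2<1$. Integrating the bound for $N'$ along a segment, we see that its norm is at most
\[
\frac Q{4\pi\theta^2}+8\kappa(\rho^3-|w_0|^3)\le\frac Q{4\pi\theta^2}+\frac\rho3=\rho-|w_0| .
\]
By the contraction principle, \emph{under the condition (\ref{cond}) the field equations have exactly one static solution with $\xi$ in this ball, and the iterations of (\ref{fix}) converge to it geometrically.} The positions of the charges are arbitrary. Without external fields the condition does not contain $\theta$. For $Q=Z|e|$ and $e^2/4\pi=1/137$ it holds for all $Z\le18$.

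In contrast to \cite{VT}, the field of an isolated charge is modified. The first iteration gives $\bm E\approx\bm E_C(1+8\kappa\bm E_C^2)$ at $r\gg\theta$.

Let us find the screening of one charge $q$ by a magnetic field, taking $\bm E_0=0$. In this case $\bm N_u=8\kappa[\bm B_0^2\bm u+(\bm B_0\cdot\bm u)\bm B_0]+\cO(|\xi|^2)$. The remainder is integrable, so its Fourier transform is bounded. The first of the equations (\ref{stat}) then gives, as $\bm k\to0$,
\[
\bigl[\bm k^2+8\kappa s^2\bigl(\bm B_0^2\bm k^2+(\bm B_0\cdot\bm k)^2\bigr)\bigr]A^0(\bm k)=q+\cO(|\bm k|).
\]
The leading singularity of $A^0(\bm k)$ corresponds to the long-range potential
\begin{equation}\label{scr}
A^0\simeq\frac{q}{4\pi r\sqrt{(1+\beta)(1+\beta+\beta\sin^2\vartheta)}},\qquad\beta=8\kappa\bm B_0^2,
\end{equation}
where $\vartheta$ is the angle between $\bm x$ and $\bm B_0$. As in \cite{VT}, the screening is strongest across the field. The expression (\ref{scr}) includes all orders in $\theta$, $q$ and $\bm B_0$.

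\subsection{Two interacting plane waves}
The interaction of two plane waves was studied in the lowest order in \cite{Ber} for canonical noncommutativity and in \cite{VT} for spin noncommutativity. Here we construct an exact solution for two waves of opposite helicities.

Two waves that do not travel in the same direction have, in a suitable frame, equal frequencies and opposite directions along the $z$ axis. We choose units in which this frequency is one. Let $A^0=A^3=0$, $\psi(t,z)=A^1+iA^2$ and $\chi=\hs\psi$. Then $2I=|\chi_t|^2-|\chi_z|^2$ and $P={\rm Im}(\bar\chi_t\chi_z)$, where subscripts denote derivatives. The equations (\ref{eq}) with $\nu=0,3$ hold identically, and the other two give
\begin{equation}\label{psi}
\partial^2\psi=8\kappa\hs\bigl[2(I\chi_t)_t-2(I\chi_z)_z+i(P_t\chi_z-P_z\chi_t)\bigr].
\end{equation}
Let us seek the solution in the form
\begin{equation}\label{two}
\psi=e^{-i\omega t}\sum_{n\ \rm odd}c_ne^{ip_nz},\qquad p_n=n+\nu,\qquad c_1=a,\quad c_{-1}=b,
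\end{equation}
with real $c_n$, $\omega$ and $\nu$. The invariants $I$ and $P=\frac\omega2\partial_z|\chi|^2$ do not depend on time. With $s_n=\sinc(\theta\sqrt{p_n^2-\omega^2})$ and $d_n=s_nc_n$, equation (\ref{psi}) becomes
\begin{equation}\label{cn}
(p_n^2-\omega^2)c_n=8\kappa s_n\!\!\sum_{j+m-l=n}\!\Bigl[\frac{\omega^2}2(m-l)^2-(\omega^2-p_lp_m)(\omega^2-p_np_j)\Bigr]d_jd_md_l .
\end{equation}

We solve this system by the Lyapunov-Schmidt method, in the space of sequences with the norm $\sum|n||c_n|$. Let $(\omega,\nu)$ lie in a small complex neighbourhood of $(1,0)$. There the $s_n$ are analytic and uniformly bounded, and $|p_n^2-\omega^2|\ge n^2/2$ for $|n|\ge3$. Since $(m-l)^2=(m-l)(n-j)$, the square bracket is bounded by a constant times $|jlmn|$. Therefore the equations with $|n|\geq3$, divided by $p_n^2-\omega^2$, have on the right a bounded cubic map which is analytic in $\omega,\nu$. By the implicit function theorem they have a unique small solution $(c_n)_{|n|\ge3}$. It is analytic in $a,b,\omega,\nu$ and is of the third order in $a,b$.

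For $a=0$ this solution is zero, because a single harmonic generates no others. So the equation with $n=1$ is divisible by $a$. In the same way the equation with $n=-1$ is divisible by $b$. After the division they read
\[
(1+\nu)^2-\omega^2=-16\kappa b^2+\ldots,\qquad(1-\nu)^2-\omega^2=-16\kappa a^2+\ldots
\]
The omitted terms are of at least the fourth order in $a,b$, or are quadratic in $a,b$ and vanish at $(\omega,\nu)=(1,0)$. At this point the Jacobian of the left-hand sides with respect to $(\omega,\nu)$ equals $8$, and the implicit function theorem applies again.

Thus \emph{for all sufficiently small amplitudes $a,b$ there is an exact solution (\ref{two}), given by convergent power series in $a$ and $b$.} The first terms are
\begin{equation}\label{twosol}
\begin{gathered}
\omega=1+4\kappa(a^2+b^2)+\ldots,\qquad\nu=4\kappa(a^2-b^2)+\ldots,\\
c_3=6\kappa a^2b\sinc(\sqrt8\,\theta)+\ldots,\qquad c_{-3}=6\kappa ab^2\sinc(\sqrt8\,\theta)+\ldots
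\end{gathered}
\end{equation}

For other polarizations we do not prove convergence, but the tree-level scattering of two photons can be found exactly in $\theta$. The action (\ref{act}) has no cubic vertex, and $s(k)=1$ on the light cone. So the amplitude coincides with that of the local interaction
\[
\zeta_1(F_{\mu\nu}F^{\mu\nu})^2+\zeta_2F_{\mu\nu}F^{\nu\rho}F_{\rho\lambda}F^{\lambda\mu},\qquad\zeta_2=-\zeta_1=\kappa .
\]
The unpolarized cross section depends on the couplings only through the factor $48\zeta_1^2+40\zeta_1\zeta_2+11\zeta_2^2$ \cite{CMS}, which here equals $19\kappa^2$. The limit $|\zeta_1|<0.073\ {\rm TeV}^{-4}$ at $\zeta_2=0$ (95\% confidence level) reported in \cite{CMS} therefore gives $\kappa<0.12\ {\rm TeV}^{-4}$. For the action (\ref{act}) with $e^2/4\pi=1/137$ this means $\theta\lesssim2.1\times10^{-19}$~m.

\subsection{Plane waves in constant electric and magnetic fields}
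For canonical noncommutativity the dispersion relation in a magnetic field was found in \cite{GJPP}. For spin noncommutativity a wave with one polarization was found in \cite{VT} for special external potentials, and it was concluded that there is no birefringence. We consider an arbitrary constant field $F_0^{\mu\nu}$ with invariants $I_0,P_0$.

Let us fix a vector $k$ with $k^2\ne0$ and seek the field in the form
\begin{equation}\label{wave}
F^{\mu\nu}=F_0^{\mu\nu}+k^\mu a^\nu-k^\nu a^\mu,\qquad a=\sum_{n\ge1}a_n\cos\bigl(n\tau(kx)\bigr),\qquad(ka_n)=0,
\end{equation}
where $\tau$ is close to one. As usual in nonlinear electrodynamics \cite{BB}, we introduce the vectors $p^\nu=k_\mu F_0^{\mu\nu}$ and $r^\nu=k_\mu{}^*F_0^{\mu\nu}$. They are orthogonal to $k$ and satisfy $r^2=p^2+2I_0k^2$ and $(pr)=-P_0k^2$. For $b=\hs a$ we have
\[
I=I_0-(pb)-\tfrac12k^2b^2,\qquad P=P_0-(rb).
\]
The equations (\ref{eq}) require the non-constant harmonics of $k^2a-8\kappa\hs[2I(p+k^2b)-Pr]$ to vanish. With $s_n=s(n\tau k)$ this gives
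\begin{equation}\label{bn}
a_n=8\kappa s_n\,[Lb+Y(b)]_n,\qquad b_n=s_na_n,
\end{equation}
where $[\ldots]_n$ is the $n$-th cosine coefficient and
\[
Lb=2I_0b-\frac{2(pb)p-(rb)r}{k^2},\qquad Y(b)=-b^2p-2(pb)b-k^2b^2b .
\]
Both $L$ and $Y$ preserve the plane spanned by $p$ and $r$, and we take $a_n$ in this plane.

For an infinitesimal wave with $n=\tau=1$ the condition is $\det(1-\lambda L)=0$, where $\lambda=8\kappa s^2(k)$. So the dispersion relation, exact in $\theta$ and in the external field, reads
\begin{equation}\label{disp}
\bigl[(1-2\lambda I_0)k^2+2\lambda p^2\bigr]\bigl[(1-4\lambda I_0)k^2-\lambda p^2\bigr]+2\lambda^2P_0^2(k^2)^2=0 .
\end{equation}
On the light cone $-p^2$ equals
\[
\Omega=\bigl(|\bm k|\bm E_0+\bm k\times\bm B_0\bigr)^2-(\bm k\cdot\bm E_0)^2\ge0 .
\]
Suppose that $\Omega>0$. Let us fix $\bm k$, replace $F_0$ with $\epsilon F_0$ and put $k^2=\epsilon^2y$. After division by $\epsilon^4$, equation (\ref{disp}) at $\epsilon=0$ becomes $(y-16\kappa\Omega)(y+8\kappa\Omega)=0$. Its roots are simple. Hence in a weak field there are two branches,
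\begin{equation}\label{roots}
k^2=16\kappa\Omega+\cO(F_0^4),\qquad k^2=-8\kappa\Omega+\cO(F_0^4),
\end{equation}
polarized in the leading order along $p$ and $r$ respectively.

Let us show that both branches continue to exact waves of finite amplitude. We use the Crandall-Rabinowitz theorem \cite{CR}. Let $Z(\tau,b)$ be a map between Banach spaces with $Z(\tau,0)=0$ and continuous derivatives $Z_\tau$, $Z_b$, $Z_{\tau b}$. Suppose that the kernel of $Z_b(1,0)$ is spanned by one vector $b_*$, and that its range has codimension one and does not contain $Z_{\tau b}(1,0)b_*$. Then a curve of non-zero solutions of $Z=0$ branches off from $(1,0)$.

Take $k$ on one of the branches (\ref{roots}). In a weak field $p^2r^2-(pr)^2\approx\Omega^2$, so $p$ and $r$ are independent. In their plane $\det L\approx-2\Omega^2/(k^2)^2<0$. Thus $L$ has the eigenvalue $\mu=1/(8\kappa s^2(k))>0$ and a second eigenvalue $\mu'<0$. We use the norm $\sum|b_n|$, in which $Y$ is a bounded polynomial map. Put $\ell=\tau\theta\sqrt{|k^2|}$; in a weak field $0<\ell<\pi$. We write (\ref{bn}) as $Z=0$, where
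\begin{align*}
Z_n&=b_n-8\kappa s_n^2[Lb+Y(b)]_n,& s_n&=\frac{\sin n\ell}{n\ell}&&\text{for }k^2<0,\\
Z_n&=s_n^{-2}b_n-8\kappa[Lb+Y(b)]_n,& s_n&=\frac{\sinh n\ell}{n\ell}&&\text{for }k^2>0 .
\end{align*}
The factors $s_n^2$ in the first case and $s_n^{-2}$ in the second are bounded uniformly in $n$, together with their first two derivatives in $\ell$. So $Z$ has the required smoothness.

In the eigenbasis of $L$ the operator $Z_b(1,0)$ is diagonal. Its entries are $1-s_n^2/s_1^2$ and $1-8\kappa s_n^2\mu'$ in the first case, and $s_n^{-2}-s_1^{-2}$ and $s_n^{-2}-8\kappa\mu'$ in the second. For $n\ge2$ we have $|\sin n\ell|<n\sin\ell$ and $\sinh n\ell>n\sinh\ell$, and all the entries have non-zero limits as $n\to\infty$. Hence exactly one entry vanishes, and the others are bounded away from zero. The derivative of the vanishing entry with respect to $\tau$ is not zero, because $ds_1/d\ell\ne0$. All conditions of the theorem are met. The coefficients $a_n$ are recovered from the first equation (\ref{bn}) for $k^2<0$ and from the second for $k^2>0$, and they are summable.

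Thus \emph{in any sufficiently weak constant field with $\Omega>0$ there are two families of exact periodic plane waves (\ref{wave}), one for each polarization.} If $\Omega=0$, we take $k^2=0$. Then $p$ and $r$ are null and orthogonal to $k$, and hence parallel to $k$. For any transverse profile $a$ we have $G=F$, $I=I_0$ and $P=P_0$, so the Maxwell wave solves (\ref{eq}) exactly.

The leading terms in (\ref{roots}) depend only on the order $\theta^4$ of the action. By (\ref{univ}) they hold for every admissible potential, with $\kappa$ replaced by $c\kappa$. For real $c$ the refractive indices are
\begin{equation}\label{n}
n_1=1-8c\,e^2\theta^4\frac{\Omega}{\bm k^2}+\cO(\theta^6),\qquad n_2=1+4c\,e^2\theta^4\frac\Omega{\bm k^2}+\cO(\theta^6).
\end{equation}
In this order they do not depend on the frequency. So \emph{whenever $c\neq0$, and in particular for the algebra (\ref{alg}), every admissible electrodynamics is birefringent, with $(n_1-1)/(n_2-1)=-2$ in the leading order, and one polarization has phase and group velocities greater than one.} Equivalently, the coefficients of $I^2$ and $P^2$ have opposite signs, whereas the positivity bounds of \cite{Adams} require both to be non-negative.

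\section{Conclusions}
We have shown that the Weyl-ordered potential of \cite{VT} does not lead to a gauge theory, and we have completed it to one. The Seiberg-Witten map (\ref{map}), the finite gauge transformations (\ref{U}), the action (\ref{act}) and the field equations (\ref{eq}) have been obtained in closed form. All admissible potentials have the form (\ref{all}), and they give the same action (\ref{univ}) below the order $\theta^6$. At the order $\theta^6$ the theory does depend on the map.

For the exact equations we have proved the existence of the field of point charges under the explicit condition (\ref{cond}), and found its screening (\ref{scr}) to all orders. We have also constructed two interacting waves (\ref{two}), (\ref{twosol}) and plane waves of both polarizations in a weak constant field. The birefringence (\ref{n}) and the superluminal polarization follow from the coordinates (\ref{alg}), the action (\ref{YM}) and gauge invariance, and no choice of a local map removes them.

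Our results concern shifts of the coordinates by constant matrices, so the momentum-dependent shift of \cite{GKdS} is not covered. The equations (\ref{eq}) are nonlocal in time, and their general initial value problem has not been considered here.

\end{document}
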